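\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RCAo}{\ax{RCA}_0^\omega}
\newcommand{\ACAo}{\ax{ACA}_0^\omega}
\newcommand{\FIVE}{\Pi^1_1\ax{-CA}_0}
\newcommand{\FIVEo}{\Pi^1_1\ax{-CA}_0^\omega}
\newcommand{\Zo}{\ax{Z}_2^\omega}
\newcommand{\QFAC}{\ax{QF-AC}}
\newcommand{\IND}{\ax{IND}}
\newcommand{\BOOT}{\ax{BOOT}}
\newcommand{\HBU}{\ax{HBU}}
\newcommand{\HBT}{\ax{HBT}}
\newcommand{\SEP}{\Sigma\ax{-SEP}}
\newcommand{\NFP}{\Sigma\ax{-NFP}}
\newcommand{\LIND}{\ax{LIND}}
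\newcommand{\CIT}{\ax{CIT}}
\newcommand{\coco}{\ax{cocode}_0}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\upharpoonright}}

\begin{document}
\title{The Plato hierarchy, with and without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Plato hierarchy consists of principles of higher-order arithmetic that turn into the Big Five of Reverse Mathematics when functionals are replaced by codes. Its second level contains Cousin's lemma $\HBU$, the general Heine-Borel theorem $\HBT$, and the separation principle $\SEP$. Its third level is the comprehension principle $\BOOT$, or equivalently the monotone convergence theorem for nets. We determine all implications between these four principles, with or without the Suslin functional, and with or without quantifier-free choice over Baire space. With neither, $\HBU$ and $\SEP$ are incomparable. With the Suslin functional only, $\SEP$ is strictly stronger than $\HBU$. With choice only, it is strictly weaker. With both, the second and third levels coincide. All separations persist under full induction and countable choice.
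\end{abstract}

\maketitle

\section{Introduction}\label{intro}
\subsection{Aim and motivation}
In \cite{plato}, Sanders introduces the \emph{Plato hierarchy}, a counterpart in higher-order arithmetic of the Big Five of Reverse Mathematics (RM). The two are linked by the $\ax{ECF}$-translation, which replaces functionals by codes for continuous functionals.

The role of $\ax{ACA}_0$ is played by the comprehension principle $\BOOT$, which is equivalent to the monotone convergence theorem for nets (\cite[Theorem 3.7]{plato}). The two levels above it amount to $\BOOT$ plus a second-order axiom. The role of $\ax{WKL}_0$ is played by Cousin's lemma $\HBU$, which has two companions. One is the separation principle $\SEP$. The other is the Heine-Borel theorem $\HBT$, for coverings that do not come with a chosen neighbourhood for each point. Definitions are in Section \ref{axioms}.

\smallskip

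The proofs in \cite{plato} that tie these principles together go beyond the base theory $\RCAo$. For $\BOOT\to\HBU$ one needs induction or countable choice (\cite[Theorem 4.21]{plato}). For $\HBU\to\SEP$ one needs induction and either the choice axiom $\QFAC^{1,1}$ or a fragment $\ax{A}_0$ of the neighbourhood function principle (\cite[Theorem 4.23 and Corollary 5.19]{plato}). The converse $\SEP\to\HBU$ is asserted, without a detailed proof, following \cite[Theorem 4.23]{plato}.

Two questions arise. Are the auxiliary axioms necessary? And do the second and third levels stay apart when strong comprehension is available? The $\ax{ECF}$-translation cannot decide either question: it sends $\HBU$, $\HBT$, and $\SEP$ to the same principle, and it refutes the comprehension functionals.

\subsection{Overview of results}
We answer both questions. Below, $\FIVEo$ is $\RCAo$ plus the Suslin functional, $\Zo$ has comprehension functionals for all second-order formulas, and $\IND$ is full induction.

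\begin{thm}\label{main}
For a theory $T$ in any of the following ranges, the implications between $\HBU$, $\SEP$, $\HBT$, and $\BOOT$ provable in $T$ are exactly those that follow from the ones displayed.
\begin{enumerate}
\item[(i)] If $\RCAo\subseteq T\subseteq\ACAo+\IND+\QFAC^{0,1}$:
\[
\BOOT\to\HBT,\qquad \HBT\to\HBU,\qquad \HBT\to\SEP.
\]
\item[(ii)] If $\FIVEo\subseteq T\subseteq\Zo+\IND+\QFAC^{0,1}$:
\[
\BOOT\to\HBT\to\SEP\to\HBU.
\]
\item[(iii)] If $\RCAo+\QFAC^{1,1}\subseteq T\subseteq\ACAo+\IND+\QFAC^{1,1}$:
\[
\BOOT\to\HBT\leftrightarrow\HBU\to\SEP.
\]
\item[(iv)] If $\FIVEo+\QFAC^{1,1}\subseteq T$:
\[
\BOOT\leftrightarrow\HBT\leftrightarrow\HBU\leftrightarrow\SEP.
\]
\end{enumerate}
In \textup{(i)} and \textup{(ii)}, the conjunction $\HBU\wedge\SEP$ does not imply $\HBT$ either.
\end{thm}

The implications are Theorems \ref{basic} and \ref{collapse}. The non-implications are Theorems \ref{amoeba}, \ref{silver}, and \ref{skolem}. We point out three consequences.

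\smallskip

First of all, with $\HBT$ in the place of $\HBU$, the implications from \cite{plato} mentioned above need no auxiliary axioms. For $\HBU$ itself, the use of $\QFAC^{1,1}$ or $\ax{A}_0$ cannot be eliminated, even over $\Zo+\IND+\QFAC^{0,1}$ (Corollary \ref{needed}).

Secondly, the reversal $\SEP\to\HBU$ asserted in \cite{plato} is not provable in the base theory used there. It becomes provable when the Suslin functional is added.

Thirdly, over $\FIVEo+\QFAC^{1,1}$, Cousin's lemma is equivalent to the monotone convergence theorem for nets. Neither ingredient can be weakened in the obvious way. The Suslin functional cannot be traded for $\mu^2$ plus any true second-order axioms (Theorem \ref{skolem}), and $\QFAC^{1,1}$ cannot be traded for $\ax{A}_0$ plus countable choice (Theorem \ref{silver}).

\subsection{Earlier work}
The equivalence $\HBU\leftrightarrow\HBT$ under $\QFAC^{1,1}$ is due to Sanders (\cite{topo}). The role of choice in such results is studied further by Normann and Sanders in \cite{NSchoice, NSnew}. They also show that $\Zo+\QFAC^{0,1}$ does not prove that there is no injection from $[0,1]$ to $\N$ (\cite{NSunc}). A model with such an injection refutes all four of our principles, and so does not separate them.

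\smallskip

The closest recent work is by Sanders and Taranovsky (\cite{ST}). They relate $\HBT$ to $\HBU$, to $\ax{A}_0$, and to a numerical choice principle $\ax{ENC}^\omega$, and they prove that $\ACAo+\ax{ENC}^\omega+\QFAC^{0,1}$ is conservative over $\ax{ATR}_0$. Since $\ACAo+\BOOT$ proves $\FIVE$, their method shows that $\HBT$ does not imply $\BOOT$ in range (i). To our knowledge, the other separations in Theorem \ref{main} are new, as is the collapse in (iv).

\smallskip

As to methods, Section \ref{one} uses Zermelo's comparison of towers (\cite{zermelo}). The link between transfinite iteration and finite sub-coverings goes back to Borel (\cite{borel}) and is studied computationally by Normann (\cite{normann}). Our term models follow Hunter (\cite{hunter}). Section \ref{two} uses Cohen forcing, a variant of amoeba forcing, and Silver forcing; it was suggested by the contrast between separating classes and general $\Pi^0_1$-classes relative to an enumeration oracle (\cite{GKMS}). Section \ref{three} adapts the Gandy-Kreisel-Tait theorem (\cite{GKT}).

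\section{Preliminaries}
We fix the axioms in Section \ref{axioms} and describe how to build models in Section \ref{terms}. Our metatheory is $\ax{ZFC}$.

\subsection{Some axioms of higher-order arithmetic}\label{axioms}
We assume familiarity with Kohlenbach's $\RCAo$ (\cite{kohlenbach}). It includes extensionality, quantifier-free induction, $\QFAC^{1,0}$, and the recursor $\mathbf{R}_0$, but no higher recursors. A \emph{real} is an element of $\N^\N$, and $C$ is Cantor space. We write $\overline{x}n$ for the initial segment of $x$ of length $n$, and $[\sigma]$ for the set of extensions of $\sigma$ in the space at hand. For quantifier-free $A$, the axiom $\QFAC^{\rho,1}$ is
\[
(\forall x^\rho)(\exists y^1)A(x,y)\to(\exists F^{\rho\to1})(\forall x^\rho)A(x,F(x)).
\]
Clearly, $\QFAC^{1,1}$ implies countable choice $\QFAC^{0,1}$.

The system $\ACAo$ is $\RCAo$ plus Feferman's search operator $\mu^2$. The functional $\ax{S}^2_k$ decides $\Sigma^1_k$-formulas with real parameters. The system $\FIVEo$ is $\RCAo$ plus the Suslin functional $\ax{S}^2_1$, which yields $\mu^2$, and $\Zo$ is $\RCAo$ plus all $\ax{S}^2_k$.

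\smallskip

A \emph{$\Sigma$-formula} has the form $\varphi(n)\equiv(\exists f^1)(Y(f,n)=0)$ for some $Y^2$. We call such an $f$ a \emph{witness}.

\begin{defi}[$\BOOT$]
For each $\Sigma$-formula $\varphi$, the set $\{n:\varphi(n)\}$ exists.
\end{defi}
\begin{defi}[$\SEP$]
If the $\Sigma$-formulas $\varphi_0,\varphi_1$ never hold of the same $n$, there is $z\in C$ with $\varphi_i(n)\to z(n)=i$ for all $n$ and $i\le1$.
\end{defi}
\begin{defi}[$\HBU$]
For each $G^2$, there are $x_0,\dots,x_k\in C$ such that the sets $[\overline{x_j}G(x_j)]$ cover $C$.
\end{defi}
\begin{defi}[$\HBT$]
If $(\forall x\in C)(\exists n^0,f^1)(Y(f,\overline{x}n)=0)$, there is a finite sequence $(f_j,\sigma_j)_{j\le k}$ with $Y(f_j,\sigma_j)=0$ for $j\le k$ such that the $[\sigma_j]$ cover $C$.
\end{defi}
We state the covering principles for $C$ throughout; see \cite[Theorem 3.3]{NSsig} for the passage to $[0,1]$ in the case of $\HBU$.

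Three further principles will appear. Call a formula a \emph{bar} if each real has an initial segment satisfying it.
\begin{itemize}
\item $\NFP$: every bar given by a $\Sigma$-formula includes a bar that is a set. This restates the principle of the same name in \cite[\S5]{plato}, and it implies $\ax{A}_0$.
\item $\LIND$: for each $G^2$, there is $(x_j)_{j\in\N}$ such that the $[\overline{x_j}G(x_j)]$ cover $\N^\N$.
\item $\coco$ (see \cite{NSrobust}): if a functional $H^2$ is injective on a set $A\subseteq C$, given by its characteristic function, then some sequence lists all elements of $A$.
\end{itemize}

\subsection{Term models}\label{terms}
Let $\F$ be a family of functionals of type $2$ or $1\to1$ that contains $\mu^2$. An \emph{$\F$-term} is a term of $\RCAo$ that may contain constants for members of $\F$ and for reals, the latter being its \emph{parameters}.

We identify terms with their long normal forms. All constants other than the combinators have type level at most two. Hence, if a term and its free variables have type $0$ or $1$, then all its bound variables have type $0$. Such a term is built by arithmetic, application of reals, abstraction over number variables, $\mathbf{R}_0$, and members of $\F$. We argue by induction on this build-up.

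\begin{lem}\label{termmodel}
Suppose $M_1\subseteq\N^\N$ contains the value of each closed $\F$-term of type $1$ with parameters in $M_1$. Then there is an $\omega$-model of $\ACAo+\IND$ whose set of reals is $M_1$ and whose objects are exactly those denoted by closed $\F$-terms with parameters in $M_1$.
\end{lem}
\begin{proof}
Interpret terms in the full type structure, extending members of $\F$ by zero where they are undefined. Let $T_\rho$ be the set of values of closed terms of type $\rho$ with parameters in $M_1$, so $T_0=\N$ and $T_1=M_1$. Let $\approx_0$ be equality. For $F,F'\in T_{\rho\to\tau}$, put $F\approx F'$ if $F(x)\approx_\tau F'(x')$ whenever $x\approx_\rho x'$.

Then $\approx_1$ is equality, and every constant is related to itself. Hence so is every closed term, and each $\approx_\rho$ is an equivalence relation on $T_\rho$. The quotient is extensional and satisfies the defining equations of the constants. Quantifier-free formulas are equivalent to equations, so $\mu^2$ provides $\QFAC^{1,0}$. Finally, $\IND$ holds because the numbers are standard.
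\end{proof}
In such a model, each $\Sigma$-formula has the form $(\exists f\in M_1)(t(f,n)=0)$ for an $\F$-term $t$.

\section{Main results I: implications}\label{one}
We prove the implications in Theorem \ref{main}. Those in Section \ref{elem} are elementary, while those in Section \ref{towers} rest on a transfinite construction.

\subsection{Implications in the base theory}\label{elem}
The last part of the next theorem is from \cite{topo}. The other parts refine arguments from \cite[\S4.3]{plato}.

\begin{thm}\label{basic}
The system $\RCAo$ proves $\BOOT\to\HBT\to[\HBU\wedge\SEP]$ and $\SEP\to\coco$. The system $\RCAo+\QFAC^{1,1}$ proves $\HBU\to\HBT$.
\end{thm}
\begin{proof}
Assume $\BOOT$, which implies $\ax{ACA}_0$, and let $Y$ be as in $\HBT$. The set $\{\sigma:(\exists f)(Y(f,\sigma)=0)\}$ exists. By weak K\"onig's lemma, it has members $\sigma_0,\dots,\sigma_k$ whose neighbourhoods cover $C$. The statement `some real codes witnesses for all $\sigma_j$ with $j<\min(i,k+1)$' is a $\Sigma$-formula in $i$. It defines a set by $\BOOT$, so it holds for all $i$ by quantifier-free induction. This proves $\HBT$.

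\smallskip

To derive $\HBU$ from $\HBT$, let $Y(f,\sigma)=0$ mean that $\sigma=\overline{x}G(x)$ for $x=\lambda n.\min(f(n),1)$.

To derive $\SEP$, let $\varphi_i$ be given by $Y_i$ and suppose no $z\in C$ separates them. Call $(f,\sigma)$ a \emph{refutation} if $\sigma$ is a non-empty binary string and $Y_{1-\sigma(n)}(f,n)=0$ for $n=|\sigma|-1$. Each $z\in C$ has an initial segment with a refutation, so $\HBT$ provides refutations $(f_j,\sigma_j)_{j\le k}$ such that the $[\sigma_j]$ cover $C$. Define $z\in C$ by
\[
z(n)=1\leftrightarrow(\exists j\le k)(Y_1(f_j,n)=0).
\]
Take $j$ with $z\in[\sigma_j]$ and put $n=|\sigma_j|-1$. If $z(n)=0$, then $Y_1(f_j,n)=0$, against the definition of $z$. If $z(n)=1$, then $\varphi_1(n)$ holds and $f_j$ witnesses $\varphi_0(n)$, against disjointness.

\smallskip

For $\coco$, separate the disjoint formulas $(\exists x\in A)(H(x)=n\wedge x(m)=i)$, $i\le1$, in the variables $n,m$. If $x\in A$, then $x$ is the $H(x)$-th column of the separating function.

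Finally, apply $\QFAC^{1,1}$ to the antecedent of $\HBT$ to obtain functionals $G,F$ with $Y(F(x),\overline{x}G(x))=0$ for $x\in C$, and apply $\HBU$ to $G$.
\end{proof}

\subsection{Towers and the collapse}\label{towers}
We work in $\FIVEo$. A \emph{$Y$-table} is a partial function $w$ from $\N$ to $\N^\N$ such that $Y(w(n),n)=0$ for all $n\in\dom(w)$. We identify $w$ with the characteristic function of $\{(n,k,m):w(n)(k)=m\}$. Using $\mu^2$, we can recover $\dom(w)$ and the values of $w$, and we can decide whether a real is a $Y$-table.

\begin{lem}\label{tower}
The system $\FIVEo+\coco$ proves: for no $Y^2$ is there a functional $\Phi$ that maps every $Y$-table $w$ to a pair $(n,f)$ with $Y(f,n)=0$ and $n\notin\dom(w)$.
\end{lem}
\begin{proof}
Suppose $Y$ and $\Phi$ are such. A \emph{tower} is a $Y$-table $w$ together with a well-ordering $\prec$ of $\dom(w)$ such that
\[
\Phi\big(w\res\{m:m\prec n\}\big)=(n,w(n))\quad\text{for all }n\in\dom(w).
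\]
We code a tower by the characteristic functions of $w$ and $\prec$, so that it has exactly one code in $C$. The Suslin functional and $\Phi$ decide whether an element of $C$ is a tower.

\smallskip

Of any two towers $(w,\prec)$ and $(w',\prec')$, one is an initial segment of the other. Indeed, let $E$ be the set of $n$ in both domains such that the two towers coincide up to and including $n$. This set exists by $\mu^2$ and is an initial segment of both. Suppose it is proper in both, and let $n,n'$ be the respective least elements outside $E$. Then $w\res E=w'\res E$, so applying $\Phi$ gives $(n,w(n))=(n',w'(n'))$. Thus $n\in E$, a contradiction.

\smallskip

In particular, a tower that has a last element is determined by that element. By $\coco$, some sequence $(z_j)_{j\in\N}$ lists all towers with a last element. Let $(w,\prec)$ be the union of those $z_j$ that are towers. It exists by the Suslin functional, and it is a tower by comparability. Now append $\Phi(w)=(n,f)$ to it. The result is a tower with last element $n$, hence one of the $z_j$. So $n\in\dom(w)$, a contradiction.
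\end{proof}

\begin{thm}\label{collapse}
The system $\FIVEo$ proves $\SEP\to\coco\to\HBU$. The system $\FIVEo+\QFAC^{1,1}$ proves that $\coco$, $\SEP$, $\HBU$, $\HBT$, and $\BOOT$ are equivalent.
\end{thm}
\begin{proof}
By Theorem \ref{basic}, it suffices to derive $\HBU$ from $\coco$, and to derive $\BOOT$ from $\coco$ and $\QFAC^{1,1}$.

\smallskip

Suppose $\HBU$ fails for $G$. Let $Y(x,\sigma)=0$ mean that $x\in C$ and $\sigma=\overline{x}G(x)$. For a $Y$-table $w$, consider the tree of binary strings with no initial segment in $\dom(w)$. It is infinite, since otherwise finitely many values of $w$ would give a sub-covering. Its leftmost path $x_w$ is computed from $w$ by $\mu^2$. The functional $\Phi(w)=(\overline{x_w}G(x_w),x_w)$ contradicts Lemma \ref{tower}.

\smallskip

Suppose $\BOOT$ fails for $Y$. Then no $Y$-table has domain $\{n:(\exists f)(Y(f,n)=0)\}$. That is,
\[
(\forall w^1)(\exists n^0,f^1)\big[w\text{ is a $Y$-table}\to\big(Y(f,n)=0\wedge n\notin\dom(w)\big)\big].
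\]
Given $\mu^2$, the formula in square brackets is quantifier-free. The functional provided by $\QFAC^{1,1}$ contradicts Lemma \ref{tower}.
\end{proof}

\section{Main results II: separations under countable choice}\label{two}
We construct models of $\Zo+\IND+\QFAC^{0,1}$. Section \ref{cohen} describes a family of models, all of which satisfy $\HBU$. In Sections \ref{small} and \ref{silv} we choose generic members of this family. Unprovability is an arithmetical statement, so it suffices to find the models in a forcing extension. We refer to \cite{jech} for forcing.

\subsection{Models with marked Cohen reals}\label{cohen}
Let $V$ be obtained from a model $V_0$ of $\ax{ZFC}$ by adding a generic sequence $g$ of $\aleph_1$ Cohen reals. The letters $B$ and $D$, with or without decorations, denote subsets of $\N$ that belong to $V$. Let $\Co_B$ be the forcing of finite partial functions from $B\times\N$ to $2$. Let $c=(c_n)_{n\in\N}$ be $\Co_\N$-generic over $V$, and put
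\[
W=V[c],\qquad W_B=V[c\res B],\qquad R_B=\N^\N\cap W_B.
\]

Each $R_B$ is an elementary substructure of $R_\N$ for second-order formulas. Indeed, let $p\in R_B$. By the countable chain condition, there is $\alpha<\omega_1$ with $B\in V_0[g\res\alpha]$ and $p\in V'=V_0[g\res\alpha][c\res B]$. Both $W_B$ and $W$ arise from $V'$ by adding $\aleph_1$ Cohen reals. This forcing is weakly homogeneous, so they agree on statements about $p$.

\smallskip

We mark the reals $c_n$ in one of two ways:
\begin{itemize}
\item $K_0(x)=n+1$ if $x=c_n$;
\item $K_1(x)=n+1$ if $x\in C$ differs from $c_n$ in finitely many places.
\end{itemize}
Both functionals vanish elsewhere. Let $K$ be one of them, and let $\F$ consist of $\mu^2$, $K$, and the functionals $\ax{S}^2_k$ of $W$.

Since $c_n\notin W_B$ for $n\notin B$, the restriction of $K$ to $R_B$ belongs to $W_B$. By elementarity, so does the restriction of each $\ax{S}^2_k$. Induction on terms now shows the following.
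\begin{equation}\label{local}
\text{An $\F$-term with parameters in $R_B$ defines on $R_B$ a function in $W_B$.}
\end{equation}
Here the term and its free variables have type $0$ or $1$.

Let $I$ be a non-empty family of sets $B$, directed under inclusion and lying in some extension of $W$. By \eqref{local}, Lemma \ref{termmodel} applies to $M_1=\bigcup_{B\in I}R_B$. Call the resulting model $\M(I,K)$. The set $U=\bigcup I$ is defined in it by the $\Sigma$-formula $(\exists x)(K(x)=n+1)$.

\begin{lem}\label{always}
The model $\M(I,K)$ satisfies $\Zo+\IND+\HBU+\LIND$.
\end{lem}
\begin{proof}
The set $M_1$ is a directed union of elementary substructures of $R_\N$, hence elementary. So the $\ax{S}^2_k$ satisfy their axioms. Any $G^2$ in the model is given by a term with parameters in some $R_B$, $B\in I$, and $G\res R_B\in W_B$ by \eqref{local}. In $W_B$, the sets $[\overline{x}G(x)]$ have a finite sub-covering of $C$ and a countable sub-covering of $\N^\N$. These are coded in $R_B$, and they remain coverings in $M_1$ by elementarity.
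\end{proof}

Let $\varphi(n)\equiv(\exists f)(t(f,n)=0)$ have parameters in $R_{B_0}$, where $B_0\in I$. For $B\supseteq B_0$, write $\varphi^B(n)$ for $(\exists f\in R_B)(t(f,n)=0)$. This relation between $B$ and $n$ belongs to $W$ and is monotone in $B$. The model satisfies $\varphi(n)$ if and only if $\varphi^B(n)$ holds for some $B\supseteq B_0$ in $I$. By \eqref{local} and choice in $W_B$, the set $\{n:\varphi^B(n)\}$ and a sequence of witnesses for its elements are coded in $R_B$.

\begin{lem}\label{homog}
If $K=K_1$, the relation $\varphi^B(n)$ belongs to $W_{B_0}$.
\end{lem}
\begin{proof}
The model $W_B$ is a $\Co_{B\setminus B_0}$-extension of $W_{B_0}$. In it, $\varphi^B(n)$ is a statement about elements of $W_{B_0}$ and about the sequence of classes of the $c_m$, $m\in B\setminus B_0$, modulo finite differences. Flipping finitely many bits is an automorphism of $\Co_{B\setminus B_0}$ that does not change this sequence. Any condition can be made compatible with any other by such a flip. Hence the empty condition decides $\varphi^B(n)$, and the relation is definable in $W_{B_0}$.
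\end{proof}

In the density arguments below, we fix names for the parameters of the formulas at hand. We only consider conditions below a member of the generic filter whose first coordinate is $B_0$.

\subsection{A covering of small measure}\label{small}
Identify $\N$ with the set of binary strings and put $\|B\|=\sum_{\sigma\in B}2^{-|\sigma|}$. A condition is a pair $(B,\eps)$ with $\eps>0$ rational and $\|B\|+\eps\le\frac12$. The ordering is
\[
(B',\eps')\le(B,\eps)\quad\text{if}\quad B'\supseteq B\ \text{ and }\ \|B'\setminus B\|+\eps'\le\eps.
\]
Let $H$ be generic over $W$ for this forcing from $V$, and let $I$ be the set of first coordinates of members of $H$.

\begin{thm}\label{amoeba}
The system $\Zo+\IND+\QFAC^{0,1}+\HBU$ does not prove $\SEP$. Even with $\SEP$ added, it does not prove $\HBT$.
\end{thm}
\begin{proof}
In view of Lemma \ref{always}, it suffices to show that both $\M(I,K_0)$ and $\M(I,K_1)$ satisfy $\QFAC^{0,1}+\neg\HBT$, and that $\SEP$ holds in the second but not the first.

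\smallskip

First of all, $\|U\|\le\frac12$. By density, $U$ meets every infinite set of strings that belongs to $W$. In particular, the neighbourhoods of the strings in $U$ cover $C\cap M_1$. No finite number of them do, so $\HBT$ fails.

\smallskip

Secondly, for $\QFAC^{0,1}$, suppose the model satisfies $(\forall n)\varphi(n)$. Call a condition \emph{blocking} if, for some $n$, none of its extensions $(B',\eps')$ satisfies $\varphi^{B'}(n)$. No member of $H$ is blocking. We show that any $(B,\eps)$ without blocking extensions has an extension $(B',\eps')$ with $(\forall n)\varphi^{B'}(n)$. By genericity, $H$ then contains such a condition, and $R_{B'}$ contains the required sequence of witnesses.

Let $q\in\Co_\N$, in the generic filter, force that $(B,\eps)$ has no blocking extension. Working in $V$, list all pairs $(q_k,n_k)$ with $q_k\le q$ and $n_k\in\N$. We build $B=B^0\subseteq B^1\subseteq\cdots$ with $\|B^{k+1}\setminus B^k\|<2^{-k-2}\eps$. Given $B^k$, the condition $(B^k,2^{-k-2}\eps)$ extends $(B,\eps)$, so $q_k$ forces that it is not blocking. Hence we can choose $B^{k+1}$ so that some extension of $q_k$ forces $\varphi^{B^{k+1}}(n_k)$. The union $B'=\bigcup_kB^k$ lies in $V$, and $(B',\eps/2)\le(B,\eps)$. For each $n$, the conditions forcing $\varphi^{B'}(n)$ are dense below $q$, as required.

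\smallskip

Thirdly, let $K=K_0$ and consider the disjoint formulas
\[
\varphi_i(\sigma)\equiv(\exists x)(K_0(x)=\sigma+1\wedge x(0)=i),\qquad i\le1.
\]
Let $z\in C\cap R_B$ with $B\in I$. The complement of $B$ is infinite, so the genericity of $c$ gives infinitely many $\sigma\notin B$ with $c_\sigma(0)\ne z(\sigma)$. One of them is in $U$. Hence $z$ does not separate $\varphi_0$ and $\varphi_1$.

\smallskip

Finally, let $K=K_1$ and let $\varphi_0,\varphi_1$ be disjoint in the model. For a condition $r$, put
\[
X_i(r)=\{n:\varphi_i^{B'}(n)\text{ for some }(B',\eps')\le r\}.
\]
These sets belong to $W_{B_0}$ by Lemma \ref{homog}. Given $(B,\eps)$, let $r=(B,\eps/3)$. Suppose some $n$ lies in both $X_0(r)$ and $X_1(r)$, by way of $B'$ and $B''$. Then $(B'\cup B'',\eps/3)$ extends $(B,\eps)$, and $\varphi_0^{B'\cup B''}(n)\wedge\varphi_1^{B'\cup B''}(n)$ holds. No member of $H$ makes both formulas true of the same $n$. So, by density, $H$ contains some $r$ with $X_0(r)\cap X_1(r)=\emptyset$. If the model satisfies $\varphi_i(n)$, then $n\in X_i(r)$. Thus the characteristic function of $X_1(r)$ is as required by $\SEP$.
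\end{proof}

Recall from \cite[\S4.3]{plato} the Cantor intersection theorem $\CIT$. It concerns decreasing sequences of non-empty closed subsets of $[0,1]$, where an open set is a union of intervals indexed by real numbers. The implications in the following corollary are all proved in \cite{plato} from $\ax{A}_0+\IND$.

\begin{cor}\label{needed}
The system $\Zo+\IND+\QFAC^{0,1}$ proves none of $\HBU\to\SEP$, $\HBU\to\CIT$, and $\LIND\to\NFP$.
\end{cor}
\begin{proof}
The model $\M(I,K_0)$ satisfies $\HBU+\LIND+\neg\SEP$. The non-binary strings together with $U$ form a bar given by a $\Sigma$-formula. If it included a bar that is a set, weak K\"onig's lemma would yield a finite sub-covering of $C$ from $U$. So $\NFP$ fails.

For $\CIT$, let $J_\sigma$ be the open interval that has the same centre as the dyadic interval of $\sigma$ and $\frac32$ times its length. Remove from $[0,1]$ all $J_\sigma$ with $\sigma\in U$ and $|\sigma|\le n$. The remainder is closed in the sense of \cite{plato}, uniformly in $n$, since $J_\sigma$ can be indexed by the real number with binary expansion $c_\sigma$. These sets decrease, and they are non-empty because the $J_\sigma$ have total length at most $\frac34$. No point of the model lies in all of them.
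\end{proof}

\subsection{Bars without comprehension}\label{silv}
We now use Silver forcing from $V$. A condition is a pair $(B,D)$ of disjoint sets such that infinitely many numbers are \emph{free}, i.e.\ outside $B\cup D$. Extensions enlarge both coordinates. Let $H$ be generic over $W$, let $I$ be the set of first coordinates of its members, and put $\M=\M(I,K_1)$.

\begin{lem}\label{bar}
If the $\Sigma$-formula $\varphi$ is a bar in $\M$, then $\varphi^B$ is a bar for some $B\in I$.
\end{lem}
\begin{proof}
Say that $B$ \emph{closes} $\sigma$ if every real extending $\sigma$ has an initial segment $\tau$ with $\varphi^B(\tau)$. By Lemma \ref{homog} and elementarity, this can be evaluated in $W_{B_0}$. It is monotone in $B$, and $B$ closes $\sigma$ if it closes all $\sigma*\langle i\rangle$.

We work in $V$, with $q,q',\dots$ ranging over $\Co_{B_0}$. Call $(q,\sigma)$ \emph{hopeless at} a Silver condition $r$ if there are no $q'\le q$ and $(B',D')\le r$ such that $q'$ forces that $B'$ closes $\sigma$. This persists when $q$ or $r$ is extended. Moreover, let $F$ be a finite set of free numbers of $(B,D)$. Then
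\begin{equation}\label{unmark}
\text{a pair that is hopeless at $(B\cup F,D)$ is hopeless at $(B,D)$.}
\end{equation}
Indeed, if $(B',D')\le(B,D)$, then $(B'\cup F,D)$ is a condition below $(B\cup F,D)$, and $B'\cup F$ closes whatever $B'$ closes.

\smallskip

\noindent\emph{Claim.} Let $(q,\sigma)$ be hopeless at $r=(B,D)$, and let $F$ be a finite set of free numbers of $r$. Then there are $q'\le q$, $i\in\N$, and $r'\le r$ leaving $F$ free, such that $(q',\sigma*\langle i\rangle)$ is hopeless at $r'$.

\smallskip

Suppose this fails for $F=\emptyset$. List all pairs $(q_k,i_k)$ with $q_k\le q$, and put $B^0=B$. Given the condition $(B^k,D\cup\{a_0,\dots,a_{k-1}\})$, pick a free number $a_k$ of it. The pair $(q_k,\sigma*\langle i_k\rangle)$ is not hopeless at $(B^k,D\cup\{a_0,\dots,a_k\})$. So there is $B^{k+1}\supseteq B^k$ such that $(B^{k+1},D\cup\{a_0,\dots,a_k\})$ is a condition and some extension of $q_k$ forces that $B^{k+1}$ closes $\sigma*\langle i_k\rangle$. Let $B'=\bigcup_kB^k$. All $a_k$ are free in $(B',D)$, so this is a condition below $r$. By density, $q$ forces that $B'$ closes every $\sigma*\langle i\rangle$, and hence $\sigma$. This is a contradiction.

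For general $F$, apply this case to $(B\cup F,D)$ to obtain $(B',D')$. By \eqref{unmark}, we may take $r'=(B'\setminus F,D')$. The claim is proved.

\smallskip

Next, we show that the conditions of the following two kinds form a dense set in $W$:
\begin{enumerate}
\item[(a)] $(B,D)$ such that $B$ closes the empty string;
\item[(b)] $r$ for which there is $x\in R_{B_0}$ such that $\varphi^{B'}(\overline{x}n)$ fails for all $n$ and all $(B',D')\le r$.
\end{enumerate}
Fix $r$ and $q$. It suffices to find $q'\le q$ and $r'\le r$ such that $q'$ forces $r'$ to be of one of these kinds. If $(q,\langle\rangle)$ is not hopeless at $r$, we obtain (a) at once.

Otherwise, list all pairs $(q',\sigma)$ with infinite repetition, and build $r=r_0\ge r_1\ge\cdots$ as follows. At step $k$, reserve a new free number of $r_k$. If the $k$-th pair is hopeless at $r_k$, obtain $r_{k+1}$ from the claim, keeping all reserved numbers free. If not, put $r_{k+1}=r_k$. The coordinatewise union $r'$ of the $r_k$ is a condition.

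Let $\Lambda$ be the set of pairs that are hopeless at some $r_k$. If $(q',\sigma)\in\Lambda$, then by construction there are densely many $q''\le q'$ with $(q'',\sigma*\langle i\rangle)\in\Lambda$ for some $i$. Take a generic filter containing $q$, and let $S$ be the set of $\sigma$ with $(q',\sigma)\in\Lambda$ for some $q'$ in the filter. Then $\langle\rangle\in S$, and each member of $S$ has a one-step extension in $S$. So the generic extension contains a real $x$ all of whose initial segments are in $S$. If $\varphi^{B'}(\overline{x}n)$ held for some $(B',D')\le r'$, then a member of the filter would force that $B'$ closes $\overline{x}n$, contradicting $\overline{x}n\in S$. Thus $q$ forces that $r'$ is of kind (b).

\smallskip

Since $\varphi$ is a bar in $\M$ and $R_{B_0}\subseteq M_1$, no member of $H$ is of kind (b). So $H$ contains a condition of kind (a).
\end{proof}

\begin{thm}\label{silver}
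The system $\Zo+\IND+\QFAC^{0,1}+\NFP+\HBT$ does not prove $\BOOT$.
\end{thm}
\begin{proof}
By density, $U\notin W$, so $\BOOT$ fails in $\M$. Recall that $\{\sigma:\varphi^B(\sigma)\}$ and a sequence of witnesses are coded in $R_B$. Thus Lemma \ref{bar} yields $\NFP$. Applied to `$\sigma=\langle n\rangle$ for some $n$ with $\varphi(n)$', it yields $\QFAC^{0,1}$. Applied to `$\varphi(\sigma)$ or $\sigma$ is not binary', and combined with compactness in $W_B$, it yields $\HBT$. The remaining axioms hold by Lemma \ref{always}.
\end{proof}

\begin{rem}[Numerical choice]
The principle $\ax{ENC}^\omega$ of \cite{ST} also holds in $\M$, so it does not imply $\BOOT$ over this system. Given $\mu^2$, it says that for $\Sigma$-formulas $\varphi$, if $(\forall n)(\exists m)\neg\varphi(n,m)$, then there is $h^1$ with $(\forall n)\neg\varphi(n,h(n))$. If there is no such $h$, then $(\exists n<|\sigma|)\varphi(n,\sigma(n))$ is a bar. Take $B$ for this bar as in Lemma \ref{bar}, and let $h(n)$ be the least $m$ with $\neg\varphi^B(n,m)$. No initial segment of $h\in R_B$ is in the resulting bar, a contradiction.
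\end{rem}

\section{Main results III: separations under choice over Baire space}\label{three}
We complete the proof of Theorem \ref{main} by establishing the following. Let $\ax{Th}$ be the set of all true sentences of second-order arithmetic.

\begin{thm}\label{skolem}
Let $T$ be $\ACAo+\IND+\QFAC^{1,1}+\ax{Th}$. Then $T+\SEP$ does not prove $\HBU$, and $T+\HBT$ does not prove $\BOOT$.
\end{thm}

By Theorem \ref{collapse}, the models cannot contain the Suslin functional. They are generated by $\mu^2$, a functional $\Gamma_0$ of type $2$ that provides the counterexample, and choice functionals $\Gamma_1,\Gamma_2,\dots$ of type $1\to1$. We approximate these by countable partial functions (Section \ref{approx}), prove an amalgamation lemma (Section \ref{amalg}), and then build the models (Section \ref{build}).

\subsection{Approximations}\label{approx}
An \emph{assignment} is a countable set $s$ of triples $(j,x,y)$ that is the graph of a function $(j,x)\mapsto y$. Here $x$ is a real, $y\in\N$ if $j=0$, and $y$ is a real if $j>0$. We read a triple as $\Gamma_j(x)=y$ and call $x$ its \emph{argument}. Assignments are coded by reals. Two assignments are \emph{compatible} if their union is an assignment.

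Terms may now contain $\mu^2$, the symbols $\Gamma_j$, and arbitrary real parameters. The value in $s$ of a closed term of type $0$ or $1$ is defined by recursion, and it may fail to exist. A compound term has a value only if its constituents do. An abstraction over number variables has a value only if all its numerical instances do. The term $\Gamma_j(u)$ has a value only if $u$ has a value $x$ with $(j,x)\in\dom(s)$.

We write $s\Vdash u=0$ if $u$ has value $0$ in $s$. For a fixed term, this is arithmetical in its parameters and a code for $s$. It persists when $s$ is enlarged.

\smallskip

We measure sets of triples by one of two norms:
\[
\|s\|_1=\sum_{(0,x,m)\in s}2^{-m},\qquad\|s\|_\infty=\sup\{2^{-m}:(0,x,m)\in s,\ m>0\},
\]
where $\sup\emptyset=0$. Until Section \ref{build}, $\|\cdot\|$ is either of them. Call $s$ \emph{tame} if its norm can be made arbitrarily small by removing finitely many triples. Both norms are monotone and countably subadditive. A countable union of tame sets with summable norms is tame.

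\begin{defi}[Stages]
A \emph{stage} consists of terms $t_1,\dots,t_k$, an assignment $s$, and a rational $\eps>0$. Each $t_j(x,y)$ has type $0$, has the free variables $x^1,y^1$, and contains no $\Gamma_i$ with $i\ge j$.

An assignment $w$ is \emph{legal} if it is tame, has only triples with $j\le k$, and satisfies $w\Vdash t_j(x,y)=0$ for all $(j,x,y)\in w$ with $j>0$. It is \emph{permitted} if moreover $w\supseteq s$ and $\|w\setminus s\|<\eps$. We require that $s$ is legal and that the following holds.
\begin{enumerate}
\item[(E)] For all permitted $w$, $j\le k$, reals $x$, and $\delta>0$, there is a legal $v\supseteq w$ with $\|v\setminus w\|<\delta$ and $(j,x)\in\dom(v)$.
\end{enumerate}
\end{defi}

The union of finitely many pairwise compatible legal assignments is legal. Iterating (E) with summable $\delta$'s, we can make $v$ defined at any countable set of pairs $(j,x)$ with $j\le k$. The data $k=0$, $s=\emptyset$, $\eps=\frac12$ form a stage, since $\|\{(0,x,m)\}\|\le2^{-m}$.

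We pass from one stage to another in two ways.
\begin{enumerate}
\item[(M1)] Replace $(s,\eps)$ by $(s',\eps')$, where $s'\supseteq s$ is legal and $\|s'\setminus s\|+\eps'\le\eps$.
\item[(M2)] Append $t_{k+1}=t$, where $t(x,y)$ is a term in $\Gamma_0,\dots,\Gamma_k$ that is \emph{total} in the following sense: for all permitted $w$, reals $x$, and $\delta>0$, there are $y$ and a legal $v\supseteq w$ with $\|v\setminus w\|<\delta$ and $v\Vdash t(x,y)=0$.
\end{enumerate}
Move (M1) preserves (E), as it shrinks the class of permitted assignments. For (M2), let $w$ be permitted in the new sense. Its part $w^-$ with $j\le k$ is permitted in the old sense. If $j\le k$, apply the old (E) to $w^-$ and take $v\cup w$. If $j=k+1$ and $(j,x)\notin\dom(w)$, apply totality to $w^-$ and take $v\cup w\cup\{(j,x,y)\}$.

\subsection{Amalgamation}\label{amalg}
Two extensions of $s$ may be incompatible because they disagree at a real that both are obliged to use. We remove this obstacle by first defining the functionals on all reals of a suitable admissible set.

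We use the following standard facts (see \cite[Chapters III and V]{barwise}). For a real $p$, let $\alpha$ be the least $p$-admissible limit of $p$-admissible ordinals, and let $\Ad=L_\alpha[p]$. The set $\Ad$ is countable. We write $\mathcal{L}_\Ad$ for the associated fragment of infinitary logic.
\begin{enumerate}
\item[(A1)] The set $\Ad$ is closed under the hyperjump. Hence every non-empty set of reals that is arithmetical in a real of $\Ad$ has a member in $\Ad$.
\item[(A2)] There is an injection $\pi:\alpha\to\N$ that is $\Sigma_1$ over $\Ad$. In particular, every element of $\Ad$ is countable in $\Ad$.
\item[(A3)] (Barwise completeness) If a set of $\mathcal{L}_\Ad$-sentences is $\Sigma_1$ over $\Ad$, so is the set of its consequences in $\mathcal{L}_\Ad$.
\item[(A4)] (Omitting types) Let $\Theta$ be a satisfiable set of $\mathcal{L}_\Ad$-sentences, and let $\Xi_0,\Xi_1,\dots$ be sets of such sentences. Suppose that there is no $\psi\in\mathcal{L}_\Ad$ such that $\Theta+\psi$ is satisfiable and implies all members of some $\Xi_l$. Then $\Theta$ has a model in which each $\Xi_l$ has a false member.
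\end{enumerate}

Fix a stage, a rational $0<\delta<\eps$, and finitely many terms $u(f,n)$ in $\Gamma_0,\dots,\Gamma_k$. Given $s^*\supseteq s$, call $w$ a \emph{$(u,n)$-extension} if $w$ is legal, $w\supseteq s^*$, $\|w\setminus s\|\le2\delta$, and $w\Vdash u(f,n)=0$ for some real $f$.

\begin{lem}\label{amal}
There is a legal $s^*\supseteq s$ with $\|s^*\setminus s\|\le\delta$ and the following property. If $u$ is one of the given terms and there is a $(u,n)$-extension, then every assignment $v\supseteq s^*$ is compatible with some $(u,n)$-extension.
\end{lem}
\begin{proof}
Let $p$ code $s$ and the parameters of the $t_j$ and of the given terms. Take $\alpha,\Ad,\pi$ as above, and let $(x_\beta)_{\beta<\alpha}$ be a $\Sigma_1$ enumeration of the reals of $\Ad$.

We define increasing legal assignments $s_\beta\in\Ad$ by $\Sigma_1$-recursion, with $s_0=s$ and unions at limits. Let $s_{\beta+1}$ be the assignment with the least code in $\Ad$ among the legal $w\supseteq s_\beta$ that satisfy
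\[
\|w\setminus s_\beta\|\le2^{-\pi(\beta)-1}\delta\quad\text{and}\quad(j,x_\beta)\in\dom(w)\text{ for all }j\le k.
\]
Since $\pi$ is injective, these increments sum to at most $\delta$. Hence every $s_\beta$ is tame and permitted, and such a $w$ exists by (E). The condition on $w$ is arithmetical in $p$, $x_\beta$, and a code for $s_\beta$. Such a code lies in $\Ad$ by (A2), so (A1) provides a solution in $\Ad$. The union $s^*$ of all $s_\beta$ is legal, satisfies $\|s^*\setminus s\|\le\delta$, and is defined at $(j,x)$ for all $j\le k$ and all reals $x\in\Ad$.

\smallskip

Now fix $u$, $n$, and $v$. Take the language of arithmetic with a symbol for a real that codes a pair $(w,f)$. Let $\Theta$ consist of the following $\mathcal{L}_\Ad$-sentences:
\begin{itemize}
\item the numbers are standard;
\item $w$ is legal, $\|w\setminus s\|\le2\delta$, and $w\Vdash u(f,n)=0$;
\item $w\supseteq s_\beta$, one sentence for each $\beta<\alpha$.
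\end{itemize}
The set $\Theta$ is $\Sigma_1$ over $\Ad$. Its models are the codes of $(u,n)$-extensions with a witness, so it is satisfiable.

Let $Z$ be the countable set of arguments of $v$ that are not in $\Ad$. For $z\in Z$ and $l\in\N$, let $\Xi_{z,l}$ consist of the sentences `the $l$-th argument of $w$ takes the value $z(i)$ at $i$', for $i\in\N$. Suppose a satisfiable $\Theta+\psi$ implied all of $\Xi_{z,l}$. By (A3), the graph of $z$ would be $\Sigma_1$ over $\Ad$, and admissibility would give $z\in\Ad$. So (A4) applies and yields a $(u,n)$-extension $w$ with no argument in $Z$. If $(j,x)$ is in the domain of both $v$ and $w$, then $j\le k$ and $x\in\Ad$. Both assignments then agree with $s^*$ at $(j,x)$.
\end{proof}

\subsection{The two models}\label{build}
\begin{proof}[Proof of Theorem \ref{skolem}]
We build a sequence of stages, starting from the trivial one, and reals $p_0\le_Tp_1\le_T\cdots$. The set $M_1$ will consist of the reals arithmetical in some $p_e$. Step $e$ has three parts.
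\begin{enumerate}
\item Meet one of the requirements listed below. This may ask for finitely many reals to be put into $M_1$.
\item Using (E) and (M1), make the assignment defined at $(j,x)$ for all available $\Gamma_j$ and all $x$ arithmetical in $p_e$. Call the result $s^e$.
\item Choose $p_{e+1}$ computing $p_e$, a code for $s^e$, the requested reals, and a code for a countable elementary substructure of $\N^\N$ that contains $p_e$.
\end{enumerate}
There are countably many requirements with parameters in $M_1$. By the usual bookkeeping, each is treated at a step where its symbols and parameters are available.

\smallskip

The union of the $s^e$ interprets each $\Gamma_j$ that is ever introduced as a total functional on $M_1$. Consider a term with parameters in $M_1$ whose free variables are number variables. By induction on the term, all its numerical instances have values in a single $s^e$. The only case to check is $\Gamma_j(u)$. By the induction hypothesis, the values of the instances of $u$ are arithmetical in a single $p_e$, so part (2) of a later step takes care of all of them.

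It follows that closed terms of type $1$ have their values in $M_1$. Lemma \ref{termmodel} yields a model $\M$ of $\ACAo+\IND$. By part (3), $M_1$ is the union of an elementary chain, so $\M$ satisfies $\ax{Th}$.

Equations forced during the construction are true in $\M$, provided their parameters are in $M_1$. Conversely, we have the following.
\begin{enumerate}
\item[($\dagger$)] Let $u$ be a closed term whose symbols are available at some stage of the construction. If $\M\models u=0$, then some assignment permitted at that stage forces $u=0$.
\end{enumerate}
To see this, take $e$ large enough and restrict $s^e$ to the symbols of that stage.

\smallskip

First of all, both models have a requirement for each term $t(x,y)$. If $t$ is total at the current stage, we apply (M2). By legality, $\M$ satisfies $(\forall x)(t(x,\Gamma_{k+1}(x))=0)$. If not, let $w,x,\delta$ be a counterexample to totality. We move to $(w,\eps')$ for a sufficiently small $\eps'\le\delta$, and we put $x$ into $M_1$. By ($\dagger$), no $y\in M_1$ satisfies $t(x,y)=0$. Hence $\M$ satisfies $\QFAC^{1,1}$.

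\smallskip

Secondly, for the model of $\SEP+\neg\HBU$, we use the norm $\|\cdot\|_1$. Then $\sum_{x\in M_1}2^{-\Gamma_0(x)}\le\frac12$, so $\HBU$ fails for $\Gamma_0$. There is a requirement for each pair of terms $u_0(f,n),u_1(f,n)$. Put $\delta=\eps/5$, take $s^*$ from Lemma \ref{amal}, and let $X_i$ be the set of $n$ that have a $(u_i,n)$-extension.

If there is $n\in X_0\cap X_1$, the lemma provides a $(u_0,n)$-extension $w_0$ and a compatible $(u_1,n)$-extension $w_1$. We have $\|(w_0\cup w_1)\setminus s\|\le4\delta$. We move to $(w_0\cup w_1,\delta)$ and put both witnesses into $M_1$. The two $\Sigma$-formulas are then not disjoint in $\M$.

If $X_0\cap X_1=\emptyset$, we move to $(s^*,\delta)$ and put $X_1$ into $M_1$. Any $w$ permitted at the new stage satisfies $\|w\setminus s\|\le2\delta$. So, by ($\dagger$), $\M\models(\exists f)(u_i(f,n)=0)$ implies $n\in X_i$, and $X_1$ separates the two formulas. Hence $\M$ satisfies $\SEP$.

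\smallskip

Thirdly, for the model of $\HBT+\neg\BOOT$, we use the norm $\|\cdot\|_\infty$. There is a requirement for each term $u(f,\sigma)$. Take $\delta$ and $s^*$ as before, and let $X$ be the set of binary strings $\sigma$ that have a $(u,\sigma)$-extension.

Suppose the neighbourhoods of finitely many $\sigma_i\in X$ cover $C$. Repeated use of Lemma \ref{amal} gives pairwise compatible $(u,\sigma_i)$-extensions. Their union $w$ still satisfies $\|w\setminus s\|_\infty\le2\delta$. We move to $(w,\delta)$ and put the witnesses into $M_1$. The conclusion of $\HBT$ then holds for $u$.

Otherwise, by compactness, some $x\in C$ has no initial segment in $X$. We move to $(s^*,\delta)$ and put $x$ into $M_1$. By ($\dagger$), the antecedent of $\HBT$ fails for $u$. Hence $\M$ satisfies $\HBT$.

\smallskip

Finally, let $\varphi(m,l)$ say that $\Gamma_0$ takes the value $m$ at $l$ distinct reals or more. Given $\mu^2$, this is a $\Sigma$-formula. The second model also has a requirement for each set $X$ in $M_1$, ensuring that $X$ is not defined by $\varphi$. Choose $m>0$ with $2^{-m}<\eps$. By tameness, $s$ has only finitely many triples $(0,x,m)$, say $l-1$ of them.

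If $(m,l)\in X$, we move to $(s,2^{-m})$. No further triple $(0,x,m)$ can be added, so $\varphi(m,l)$ fails in $\M$. If $(m,l)\notin X$, we use (M1) to add $(0,x,m)$ for a new real $x$, so $\varphi(m,l)$ holds in $\M$. Hence $\BOOT$ fails.
\end{proof}

\begin{rem}[Finite fibres]
In the first model, $\Gamma_0$ takes each value at finitely many reals only. So $T+\SEP$ is consistent with $\N^\N$ being a countable union of finite sets. By contrast, $\SEP$ rules out an injection from $C$ to $\N$, via $\coco$ and diagonalisation.
\end{rem}

\begin{rem}[An open question]
Theorem \ref{main} settles the relations between its four principles. For the stronger covering principle $\NFP$, one case remains. Over $\FIVEo+\QFAC^{1,1}$ it implies $\HBT$ and hence $\BOOT$, while over $\Zo+\IND+\QFAC^{0,1}$ it does not imply $\BOOT$. We do not know whether $\ACAo+\QFAC^{1,1}+\NFP$ proves $\BOOT$.
\end{rem}

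\end{document}
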